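\documentclass{amsproc}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\TT}{\mathcal{T}}

\begin{document}

\title[Correlation functions and multivariate hypergeometric OP's]{Correlation functions of random matrices and multivariate hypergeometric orthogonal polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cunden, Mezzadri, O'Connell and Simm discovered that the Mellin transform of the one-point function of a classical unitary ensemble is a hypergeometric orthogonal polynomial. We prove that this is the rank one case of a theorem about all correlation functions. The quaternionic spherical transform of the $r$-point function of the Laguerre or Jacobi unitary ensemble is, up to Gamma factors, a single continuous dual Hahn or Wilson polynomial in $r$ variables. This gives $2^r$ functional equations, and hence exact reciprocity laws between positive and negative joint moments of every order. The transforms satisfy a Riemann hypothesis in $r$ variables: they do not vanish if $\Re s_i>0$ and $\sum_i|\arg s_i|<\pi/2$, and the constant is sharp. There is a parallel statement for the Gaussian ensemble. The results come from a duality, valid for every $\beta>0$, between squared characteristic polynomials of a classical $\beta$-ensemble and characteristic polynomials of a Wilson ensemble of index $\beta/2$.
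\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about joint moments of random matrices, regarded as functions of the exponents. For a single trace the subject was opened by Cunden, Mezzadri, O'Connell and Simm~\cite{CMOS}. They showed that in the Gaussian, Laguerre and Jacobi unitary ensembles (GUE, LUE, JUE) the moments are, after normalisation, hypergeometric orthogonal polynomials (OP's) in the exponent. For example, if $X=YY^*$ with $Y$ a $3\times3$ standard complex Gaussian matrix, then
\[
\E\Tr X^k=\tfrac14\,k!\,(y^2+10y+12),\qquad y=k(k+1).
\]
The polynomial is invariant under $k\to-1-k$, and its zeros lie on $\Re k=-1/2$.

It has been unclear whether any of this survives for products of traces. We show that it does, once the products are combined in the right way. For the same matrix,
\begin{equation}\label{eq:ex}
\E\big[\Tr X^k\Tr X^{k+2}-(\Tr X^{k+1})^2\big]=\tfrac32\,k!\,(k+2)!\,(y^2+6y+24),\quad y=k(k+3),
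\end{equation}
and the polynomial is a continuous dual Hahn polynomial in two variables, restricted to a line. In general, \emph{the $r$-point correlation function of a classical unitary ensemble is the inverse spherical transform of one hypergeometric OP in $r$ variables, times an elementary factor.}

\subsection{Spectral zeta functions of higher rank}
Let $x_1,\dots,x_n$ be the eigenvalues of an LUE matrix. For a set $I$ of $r$ indices, let $x_I$ be the corresponding eigenvalues and $\Delta(x_I)$ their Vandermonde product. We study
\begin{equation}\label{eq:zeta}
\zeta_{n,r}(s)=\E\sum_{|I|=r}\Delta(x_I)^2\,\varphi_\lambda(x_I),\qquad s_i=\lambda_i+2(r-i)+\tfrac12,
\end{equation}
where $\varphi_\lambda$, $\lambda\in\C^r$, is the spherical function of the cone of positive $r\times r$ \emph{quaternionic} matrices. For $r=1$ this is $\E\Tr X^{s-1/2}$. If $\lambda$ is a partition, $\varphi_\lambda$ is a Jack polynomial and \eqref{eq:zeta} is a finite combination of joint moments. Jack polynomials span the symmetric polynomials, so $\zeta_{n,r}$ determines the $r$-point function, and with it all joint moments of $r$ traces.

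Theorem~\ref{thm:main} evaluates $\zeta_{n,r}$, gives its functional equations and locates its zeros. Both the factor $\Delta^2$ and the use of quaternionic spherical functions for complex matrices are dictated by a third order differential equation for the correlation functions (Appendix~\ref{app}).

\subsection{Joint moments and reciprocity}
Reciprocity for higher cumulants was raised in~\cite[Section 7]{CMOS}. It was proved there for covariances with $\Tr X^{\pm1}$, and for general covariances at leading order in $n$. Cunden, Dahlqvist and O'Connell~\cite{CDO} expressed the positive and negative LUE cumulants through strictly and weakly monotone Hurwitz numbers, but the exact reciprocity law relating the two remained that of a single trace. Multi-trace generating functions are known as sums over cycles of products of one-variable series~\cite{DY,YZZ}. For the JUE, Gisonni, Grava and Ruzza~\cite{GGR} built these series from one-variable Wilson polynomials. The one-point theory has also been carried over to other weights~\cite{ABGS,CCO}. To our knowledge, an identification with multivariate OP's, functional equations for general $r$ at finite $n$, and a theorem on zeros for $r>1$ have not appeared before.

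\subsection{Spherical transforms of orthogonal polynomials}
Multivariate Wilson polynomials were introduced by van Diejen~\cite{vD}. Their degenerations are known to arise as spherical transforms on symmetric spaces, in the work of Neretin~\cite{Ner}, Zhang~\cite{Zh}, and Davidson, \'Olafsson and Zhang~\cite{DOZ}. Zhang's branching laws for real bounded symmetric domains are the closest in spirit, and we expect our LUE formula to be related to the pair $SU(2r,2r)\supset Sp(r,r)$. The doubling of the Jack parameter that occurs below is also the pattern of the quadratic transformations of Rains and Vazirani~\cite{RV}. We do not use these branching laws or transformations.

\subsection{General $\beta$}
The $r$-point function of a unitary ensemble is essentially an average of $r$ squared characteristic polynomials. Theorem~\ref{thm:dual} computes the transform of this average for every $\beta>0$. The answer is an average of $r$ characteristic polynomials in a second, positive, ensemble whose weights are products of Gamma functions. The functional equations are visible in this form. For $\beta=2$ the second ensemble is Pfaffian with a totally positive structure, and this is what controls the zeros.

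The proof borrows three ideas. These are the null vector equations for Coulomb gas integrals~\cite{BPZ,DF}, loop equations for ensembles with Gamma function interaction~\cite{BGG}, and Mimachi's kernel identity~\cite{Mi}. We derive the versions that we need.

\subsection{Outline}
\begin{itemize}
\item Section~\ref{sec:app} describes the consequences for the LUE;
\item Section~\ref{sec:def} fixes notation and states the known results that we use;
\item Section~\ref{sec:unitary} contains the theorem for the three unitary ensembles;
\item Section~\ref{sec:dual} proves the duality for general $\beta$;
\item Section~\ref{sec:zeros} treats the zeros;
\item Appendix~\ref{app} derives the difference equation on which the duality rests.
\end{itemize}

\section{Motivation and applications}\label{sec:app}

Throughout this section $X$ is an $n\times n$ LUE matrix with weight $x^\alpha e^{-x}$, $\alpha>-1/2$, and $1\le r\le n$.

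\subsection{The Laguerre ensemble: reciprocity laws of all orders}
\begin{prop}[Reciprocity laws]\label{prop:rec}
If $\varepsilon\in\{\pm1\}^r$ and $|\Re s_i|<\alpha+\frac12$ for all $i$, then
\[
\zeta_{n,r}(\varepsilon_1s_1,\dots,\varepsilon_rs_r)=\zeta_{n,r}(s)\prod_{i=1}^r\frac{\Gamma(\alpha+\frac12+\varepsilon_is_i)}{\Gamma(\alpha+\frac12+s_i)}.
\]
In particular, for integers $k\ge0$ and $\alpha>k+2r-2$,
\begin{equation}\label{eq:hankel}
\E\det\big(\Tr X^{i+j-k-2r+1}\big)_{i,j=0}^{r-1}=\prod_{j=0}^{r-1}\frac{\Gamma(\alpha-k-2j)}{\Gamma(\alpha+k+2j+1)}\;\E\det\big(\Tr X^{i+j+k}\big)_{i,j=0}^{r-1}.
\end{equation}
\end{prop}
\begin{proof}
The first formula is part of Theorem~\ref{thm:main}. If $\lambda=(k,\dots,k)$, then $\varphi_\lambda=(x_1\cdots x_r)^k$, and the sum in \eqref{eq:zeta} equals $\det(\Tr X^{i+j+k})$ by the Cauchy--Binet formula. Up to order, $s\to-s$ replaces $k$ by $-k-2r+1$.
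\end{proof}

For $r=1$, \eqref{eq:hankel} is the reciprocity law of~\cite{CMOS}. The other choices of signs mix positive and negative powers. For instance, with $r=2$ and $M=n(n^2-1)(n+\alpha)$, the points $s=(\frac52,\frac12)$, $(\frac52,-\frac12)$, $(-\frac12,-\frac52)$ give
\begin{align*}
\E\big[n\Tr X^2-(\Tr X)^2\big]&=M,\\
\tfrac12\,\E\big[\Tr X^2\Tr X^{-1}-n\Tr X\big]&=M/\alpha,\\
\E\big[\Tr X^{-1}\Tr X^{-3}-(\Tr X^{-2})^2\big]&=M/\big(\alpha^2(\alpha^2-1)(\alpha^2-4)\big).
\end{align*}
When $\alpha=n$, negative powers of $X$ are, up to scale, powers of the time-delay matrix of a chaotic cavity (see~\cite{CMOS}). So Proposition~\ref{prop:rec} also converts combinations of joint moments of that matrix into Wishart moments.

\subsection{The zeta function of rank $r$}
The function $\xi_{n,r}(s)=\zeta_{n,r}(s)/\prod_i\Gamma(s_i+\alpha+\frac12)$ has the following properties.
\begin{enumerate}
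\item Functional equations: it is invariant under all $2^rr!$ signed permutations of the variables.
\item Analytic structure: it is a polynomial of degree $2(n-r)$ in each variable.
\item Orthogonality: $\xi_{r,r},\xi_{r+1,r},\dots$ are mutually orthogonal on $(\ii\R)^r$ for the weight \eqref{eq:orth}.
\item Riemann hypothesis: if $s_2,\dots,s_r$ are real, every zero in $s_1$ lies on the critical line $\Re s_1=0$. There is no zero with all $\Re s_i>0$ and $\sum_i|\arg s_i|<\pi/2$.
\end{enumerate}
These are contained in Theorem~\ref{thm:main} and Section~\ref{sub:OP}. We also obtain the recursion
\begin{multline}\label{eq:HT}
\sum_{i}\Lambda_i(s)(s_i+\tfrac32)\,\zeta_{n,r}(s+\one_i)-\sum_i\Lambda_i(-s)(s_i-\tfrac32)\big((s_i-\tfrac12)^2-\alpha^2\big)\zeta_{n,r}(s-\one_i)\\
=2(2n+\alpha)(s_1+\dots+s_r)\,\zeta_{n,r}(s),
\end{multline}
where $\Lambda_i(s)=\prod_{j\ne i}\frac{s_i-s_j+2}{s_i-s_j}$ and $\one_i$ is the $i$th unit vector. It is linear and holds at fixed $n$. For $r=1$ it is the recursion of Haagerup and Thorbj\o rnsen~\cite{HT}.

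\section{Notation and definitions}\label{sec:def}

\subsection{Classical ensembles of random matrices}
For $\beta>0$ put
\[
\theta=\beta/2,\qquad\gamma=2/\beta,\qquad g=2\gamma,\qquad h=g-1.
\]
The classical $\beta$-ensemble with $m$ points has density proportional to
\begin{equation}\label{eq:ens}
\prod_{j=1}^mw(y_j)\prod_{j<k}|y_j-y_k|^\beta,\qquad
w(y)=\begin{cases}e^{-\theta y^2/2}&\text{on $\R$ (Gaussian)},\\ y^Ae^{-\theta y}&\text{on $\R_+$ (Laguerre)},\\ y^A(1-y)^B&\text{on $(0,1)$ (Jacobi)}.\end{cases}
\end{equation}
We assume $A>\theta/2-1$ and $B>-1$. For $\beta=2$ we write $A=\alpha$ in the LUE and $(A,B)=(\alpha_2,\alpha_1)$ in the JUE. Define
\[
F(x_1,\dots,x_r)=\E\prod_{i=1}^r\prod_{j=1}^m(x_i-y_j)^2 .
\]
In the unitary ensemble of size $n=m+r$, every symmetric function $f$ satisfies
\begin{equation}\label{eq:corr}
\E\sum_{|I|=r}f(x_I)=\frac1{r!\,\mathfrak h_{m}\cdots\mathfrak h_{n-1}}\int f(x)F(x)\Delta(x)^2\prod_iw(x_i)\,dx,
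\end{equation}
where $\mathfrak h_j$ is the squared norm of the $j$th monic OP for $w$. We shall use the parameters
\begin{equation}\label{eq:par}
\begin{gathered}
a=\gamma+\tfrac12,\qquad b=\gamma(B+2),\qquad c=\gamma(A+1)-\tfrac12>0,\\
\ell=b+c+g(r-1),\qquad d=1-\ell-2m,
\end{gathered}
\end{equation}
and the cubic $U(u)=(u+a)(u+c)(u+d)$.

\subsection{Spherical functions}\label{sub:sph}
Let $x^{(r)}=x$. Given the $k$ points $x^{(k)}$, choose $k-1$ interlacing points $x^{(k-1)}$ with density proportional to $|\Delta(x^{(k-1)})|\prod_{i,j}|x^{(k-1)}_i-x^{(k)}_j|^{g-1}$. Let $\pi_k$ be the product and $\varsigma_k$ the sum of the points $x^{(k)}$, with $\pi_0=1$, $\varsigma_0=0$. For $\lambda,s\in\C^r$ set
\[
\varphi_\lambda(x)=\E\prod_{k=1}^r(\pi_k/\pi_{k-1})^{\lambda_k}\quad(x\in\R_+^r),\qquad
\psi_s(x)=\E\prod_{k=1}^re^{s_k(\varsigma_k-\varsigma_{k-1})}.
\]
These are the Heckman--Opdam and Bessel functions of type $A$; see~\cite{OO,BG}. For $g=2$, $x^{(k)}$ is the spectrum of the $k\times k$ corner of a uniformly random quaternionic self-dual matrix with spectrum $x$. In connection with $\varphi_\lambda$ we always write
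\[
s_i=\lambda_i+g(r-i)+\tfrac12,
\]
and $s^0$ is the point with $\lambda=0$. For $I\subset\{1,\dots,r\}$ let $\one_I$ be its indicator vector, and put
\[
\Lambda_I(s)=\prod_{i\in I,\,j\notin I}\frac{s_i-s_j+g}{s_i-s_j},\qquad\Lambda_i=\Lambda_{\{i\}}.
\]
Let $\nu$ be the probability measure with density proportional to $|\Delta(x)|^{2g}\prod_i\omega(x_i)$, where
\[
\omega(x)=e^{-x^2/2},\qquad x^{c-1/2}e^{-x},\qquad x^{c-1/2}(1-x)^{b-1}
\]
in the Gaussian, Laguerre and Jacobi cases.

We use three classical facts. In each of them $\lambda$ is a partition. First, $\varphi_\lambda$ is the Jack polynomial of parameter $1/g$, normalised to be $1$ at $(1,\dots,1)$~\cite[Section 6]{OO}. Second, the elementary symmetric polynomials act by the Pieri rule~\cite[VI.6, VI.10]{Mac}
\begin{equation}\label{eq:pieri}
e_k(x)\varphi_\lambda(x)=\sum_{|I|=k}\Lambda_I(s)\varphi_{\lambda+\one_I}(x),
\end{equation}
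in which $\Lambda_I(s)=0$ unless $\lambda+\one_I$ is a partition. Third, in the Jacobi case Kadell's integral~\cite{Ka} reads
\begin{equation}\label{eq:kadell}
\int\varphi_\lambda\,d\nu=\frac{K(s)}{K(s^0)},\qquad K(s)=\prod_{i=1}^r\frac{\Gamma(s_i+c)}{\Gamma(s_i+\ell)}.
\end{equation}

\subsection{Multivariate hypergeometric orthogonal polynomials}\label{sub:OP}
Van Diejen's operator with Wilson parameters $(a,\frac12,c,d)$ and coupling $g$ is
\[
\mathcal Vf(s)=\sum_{\pm}\sum_{i=1}^r\frac{U(\pm s_i)}{\pm4s_i}\prod_{j\ne i}\frac{(g\pm s_i)^2-s_j^2}{s_i^2-s_j^2}\,\big(f(s\pm\one_i)-f(s)\big).
\]
It is triangular, for the dominance order, on the monomial symmetric polynomials in $s_1^2,\dots,s_r^2$, with diagonal entries~\cite[Section 3.2]{vD}
\[
E_\mu=\sum_i\mu_i\big(\mu_i+a+c+d-\tfrac12+2g(r-i)\big).
\]
The multivariate Wilson polynomial $W_{m,r}(s;a,\frac12,c,d)$ of rectangular index $m^r=(m,\dots,m)$ is the eigenfunction with leading term $(s_1\cdots s_r)^{2m}$. It is well defined for the parameters \eqref{eq:par}. Indeed, if $\mu\subsetneq m^r$, the numbers $k_i=m-\mu_i$ increase with $i$, and so
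\[
E_{m^r}-E_\mu=\sum_ik_i\big(1-k_i+g(r+1-2i)-\gamma(B+1)\big)<0 .
\]
The continuous dual Hahn polynomial $S_{m,r}(s;a,\frac12,c)$ is the limit of $W_{m,r}$ as $|d|\to\infty$. It is the corresponding eigenfunction of $\lim\mathcal V/d$, whose diagonal entries are $|\mu|$. By the limit $d\to+\infty$ of van Diejen's orthogonality relations, the $S_{m,r}$, $m\ge0$, are orthogonal on $(\ii\R)^r$ for the weight
\begin{equation}\label{eq:orth}
\prod_i\Big|\frac{\Gamma(s_i+a)\Gamma(s_i+\frac12)\Gamma(s_i+c)}{\Gamma(2s_i)}\Big|^2\prod_{i<j}\prod_\pm\Big|\frac{\Gamma(s_i\pm s_j+g)}{\Gamma(s_i\pm s_j)}\Big|^2 .
\end{equation}

\section{Unitary ensembles}\label{sec:unitary}

In this section $\beta=g=2$ and $m=n-r\ge0$. For the LUE, $\zeta_{n,r}$ is given by \eqref{eq:zeta}. For the JUE we insert the factor $\prod_{i\in I}(1-x_i)$ in the sum; for $r=1$ this gives the differences of moments used in~\cite{CMOS}. For the GUE we replace $\varphi_\lambda$ by $\psi_s$; for $r=1$ this gives $\E\Tr e^{sX}$. Set
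\[
\xi_{n,r}(s)=\zeta_{n,r}(s)\prod_{i=1}^r
\begin{cases}e^{-s_i^2/2}&\text{(GUE)},\\[2pt]
1/\Gamma(s_i+\alpha+\frac12)&\text{(LUE)},\\[2pt]
\Gamma(s_i+\alpha_1+\alpha_2+2n+\frac12)/\Gamma(s_i+\alpha_2+\frac12)&\text{(JUE)}.\end{cases}
\]

\begin{theorem}\label{thm:main}
The expectation defining $\zeta_{n,r}$ converges absolutely for all $s$ in the GUE, and when all $\Re s_i>-A-\frac12$ in the LUE and JUE. There is a constant $C_{n,r}>0$ such that
\[
\xi_{n,r}(s)=C_{n,r}\times\begin{cases}
\E\prod_{i=1}^r\det(s_i^2+GG^T)&\text{\rm(GUE)},\\[3pt]
S_{n-r,r}\big(s;\frac32,\frac12,\alpha+\frac12\big)&\text{\rm(LUE)},\\[3pt]
W_{n-r,r}\big(s;\frac32,\frac12,\alpha_2+\frac12,\frac12-\alpha_1-\alpha_2-2n\big)&\text{\rm(JUE)},\end{cases}
\]
where $G$ is an $m\times(m+1)$ matrix of independent standard real Gaussians. In all three cases:
\begin{itemize}
\item[i)] $\xi_{n,r}$ is a polynomial invariant under all signed permutations of $s_1,\dots,s_r$;
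\item[ii)] if $s_2,\dots,s_r$ are real, all zeros of $\xi_{n,r}$ in $s_1$ are purely imaginary;
\item[iii)] $\xi_{n,r}(s)\ne0$ if $\Re s_i>0$ for all $i$ and $\sum_i|\arg s_i|<\pi/2$.
\end{itemize}
\end{theorem}
\begin{proof}
By \eqref{eq:corr}, $\zeta_{n,r}$ is a positive multiple of $\int\varphi_\lambda F\,d\nu$, or of $\int\psi_sF\,d\nu$ for the GUE. Apply Theorems~\ref{thm:dual} and~\ref{thm:zeros} below. For $\beta=2$ the Gaussian dual ensemble is the law of the singular values of $G$.
\end{proof}

Inserting the total mass of the Selberg weight in \eqref{eq:corr} gives
\[
C_{n,r}=\prod_{i=1}^r\frac{(2i-1)!}{(n-i)!}\ \ \text{(GUE)},\qquad
C_{n,r}=\prod_{i=1}^r\frac{(2i-1)!}{(n-i)!\,\Gamma(n-i+\alpha+1)}\ \ \text{(LUE)}.
\]

\begin{rmk}
For $r=1$ the LUE and JUE formulae are those of~\cite{CMOS}, and the GUE formula is the generating function of the Harer--Zagier numbers~\cite{HZ}. For general $r$ the GUE average is a multivariate Laguerre polynomial, by Kaneko's integral~\cite{Kan}.

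If $n>r$ there are zeros as in ii), so $\pi/2$ cannot be increased in iii). One cannot ask for all zeros along every line in $\C^r$ to be critical: the zeros in \eqref{eq:ex} are not on $\Re k=-3/2$.
\end{rmk}

\section{General $\beta$: a duality formula}\label{sec:dual}

The \emph{dual ensemble} consists of $m$ points $z_j>0$ with density proportional to
\begin{equation}\label{eq:dualens}
\prod_jw^*(z_j)\prod_{j<k}\Theta(z_j-z_k)\Theta(z_j+z_k).
\end{equation}
In the Gaussian case $w^*(z)=z^\theta e^{-\theta z^2/2}$ and $\Theta(z)=|z|^\theta$. In the Laguerre case
\[
w^*(z)=\left|\frac{\Gamma\big(\frac{a+\ii z}g\big)\Gamma\big(\frac{1/2+\ii z}g\big)\Gamma\big(\frac{c+\ii z}g\big)}{\Gamma\big(\frac{2\ii z}g\big)}\right|^2,\qquad
\Theta(z)=\left|\frac{\Gamma\big(\frac{1+\ii z}g\big)}{\Gamma\big(\frac{\ii z}g\big)}\right|^2 .
\]
In the Jacobi case $\Theta$ is the same, and $w^*$ is further divided by $|\Gamma(\frac{g-d+\ii z}g)|^2$. Define
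\[
P(s)=\E\prod_{i=1}^r\prod_{j=1}^m(s_i^2+z_j^2).
\]
This is finite in the Jacobi case too. By Stirling's formula $\Theta(z)=O((1+|z|)^{2/g})$ and $w^*(z)=O(z^{(2a+1+2c+2d)/g-3})$ at infinity. By \eqref{eq:par}, the density \eqref{eq:dualens} is therefore
\begin{equation}\label{eq:decay}
O\Big(\prod_j(1+z_j)^{-B-2-2r}\Big).
\end{equation}

\begin{theorem}\label{thm:dual}
Let $\beta>0$. In the Gaussian case, for all $s\in\C^r$,
\begin{equation}\label{eq:G}
\int\psi_sF\,d\nu=e^{\sum_is_i^2/2}P(s).
\end{equation}
In the Laguerre and Jacobi cases respectively, if $\Re s_i>-c$ for all $i$,
\begin{align}
\int\varphi_\lambda F\,d\nu&=P(s)\prod_i\frac{\Gamma(s_i+c)}{\Gamma(s_i^0+c)},&P&=S_{m,r}(\,\cdot\,;a,\tfrac12,c),\label{eq:L}\\
\int\varphi_\lambda F\,d\nu&=P(s)\,\frac{F(1,\dots,1)}{K(s^0)}\prod_i\frac{\Gamma(s_i+c)}{\Gamma(s_i+1-d)},&P&=W_{m,r}(\,\cdot\,;a,\tfrac12,c,d).\label{eq:J}
\end{align}
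All the integrals converge absolutely.
\end{theorem}

\begin{rmk}
Take the Laguerre case with $\beta=1$, $r=1$, $m=n-2$ and $A=(\alpha-1)/2$. The parameters become $(\frac52,\frac12,\alpha+\frac12)$. These polynomials occur in~\cite[Section 8]{CMOS} as a three-term combination of real Wishart moments. Since $w(x)^2F(x)$ is proportional to the limit of $\rho_2(x,x')/|x-x'|$ as $x'\to x$, where $\rho_2$ is the two-point function, we see that they describe the density of nearly coincident eigenvalues.
\end{rmk}

We treat the Jacobi case first. We show that the two sides of \eqref{eq:J} give polynomials which satisfy the same difference equation, and which reduce in the same way to rank $r-1$ on a hyperplane. The equation is
\begin{equation}\label{eq:diff}
\sum_i\Lambda_i(s)U(s_i)f(s+\one_i)-\sum_i\Lambda_i(-s)U(-s_i)f(s-\one_i)=f(s)\sum_i(2s_i^3+\kappa s_i),
\end{equation}
where
\begin{equation}\label{eq:kappa}
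\kappa=(b-1)(b-1-g)+\tfrac12-gh(r-1)-(c-\tfrac12)^2-(d-\tfrac12)^2 .
\end{equation}

\subsection{The transform is a polynomial}
Write $s'=(s_1,\dots,s_{r-1})$, and let $(u)_N=\Gamma(u+N)/\Gamma(u)$.

\begin{lem}\label{lem:T}
Fix $N$, and let $f$ be a symmetric polynomial of degree at most $N$ in each variable. There is a symmetric polynomial $\TT f$, of degree at most $N$ in each variable, such that for all partitions $\lambda$
\[
\int\varphi_\lambda f\,d\nu=\frac{\TT f(s)}{K(s^0)}\prod_i\frac{\Gamma(s_i+c)}{\Gamma(s_i+\ell+N)}.
\]
The coefficient of $(s_1\cdots s_r)^N$ in $\TT f$ is $f(1,\dots,1)$. Moreover,
\begin{equation}\label{eq:restr}
\TT f(s',-c)=(\ell-c)_N\,\TT'[f(\,\cdot\,,0)](s'),
\end{equation}
where $\TT'$ is the same map in $r-1$ variables, with $(c,\ell)$ replaced by $(c+g,\ell)$.
\end{lem}
\begin{proof}
It suffices to take $f=e_{k_1}\cdots e_{k_N}$ with $0\le k_j\le r$. By \eqref{eq:pieri} and \eqref{eq:kadell}, the formula holds with $\TT f=M_{k_N}^{\ell+N-1}\cdots M_{k_1}^{\ell}1$, where
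\[
M_k^{l}p(s)=\sum_{|I|=k}\Lambda_I(s)\prod_{i\in I}(s_i+c)\prod_{i\notin I}(s_i+l)\;p(s+\one_I).
\]
If $p$ is a symmetric polynomial, then $M^l_kp$ is symmetric and $\Delta(s)M_k^lp$ is a polynomial. Hence $M_k^lp$ is a polynomial. Its degree in each variable exceeds that of $p$ by at most one. The top coefficient is multiplied by $\binom rk=e_k(1,\dots,1)$.

At $s_r=-c$ the terms with $r\in I$ vanish. In the other terms, the factors of $\Lambda_I$ that involve $s_r$ turn $s_i+c$ into $s_i+c+g$ for $i\in I$, and there is an extra factor $l-c$. This gives \eqref{eq:restr}.
\end{proof}

From now on $N=2m$, so that $\ell+N=1-d$.

\begin{prop}\label{prop:TF}
The polynomial $\TT F$ satisfies \eqref{eq:diff}.
\end{prop}
The proof is a computation with differential operators, given in Appendix~\ref{app}.

\subsection{Loop equations of the dual ensemble}
Extend the density \eqref{eq:dualens} evenly to $\R^m$. Put $\eta_j=\ii z_j$ and
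\[
V_j=\frac{(2\eta_j+1)U(\eta_j)}{2\eta_j(2\eta_j+g)}\prod_{k\ne j}\frac{(\eta_j+1)^2-\eta_k^2}{\eta_j^2-\eta_k^2}.
\]

\begin{lem}\label{lem:loop}
Let $p$ be an odd polynomial whose coefficients are polynomials in the $\eta_k$, $k\ne j$. If $B$ is large enough in terms of the degrees, then $\E[V_j\,p(\eta_j+\gamma)]=0$.
\end{lem}
\begin{proof}
By $\Gamma(u+1)=u\Gamma(u)$, the product of $V_j$ and the density equals $R(\eta_j)R(-g-\eta_j)$ times a factor independent of $\eta_j$, where
\[
R(u)=\frac{\Gamma\big(\frac{a-u}g\big)\Gamma\big(\frac{1/2-u}g\big)\Gamma\big(\frac{c-u}g\big)}{\Gamma\big(\frac{-d-u}g\big)\Gamma\big(\frac{-2u}g\big)}\prod_{k\ne j}\prod_\pm\frac{\Gamma\big(\frac{1-u\pm\eta_k}g\big)}{\Gamma\big(\frac{-u\pm\eta_k}g\big)}.
\]
This product is holomorphic in the strip $-g\le\Re\eta_j\le0$ and even in $\eta_j+\gamma$. In the strip it obeys the bound \eqref{eq:decay}, up to a fixed power of $\prod_k(1+|z_k|)$. Move the contour to $\Re\eta_j=-\gamma$, where the integrand is odd.
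\end{proof}

\begin{prop}\label{prop:P}
In the Jacobi case, $P$ satisfies \eqref{eq:diff} and $P=W_{m,r}(\,\cdot\,;a,\frac12,c,d)$.
\end{prop}
\begin{proof}
The coefficients of $P$ are real analytic in $B>-1$, because the bound \eqref{eq:decay} holds locally uniformly for complex $B$, with $B$ replaced by its real part. So we may assume that $B$ is large. Put
\[
\Pi(s)=\prod_{i,j}(s_i^2-\eta_j^2),\qquad Y(u)=\prod_j\frac{(u+1)^2-\eta_j^2}{u^2-\eta_j^2},\qquad G_s(u)=\prod_i\frac{u-s_i+g}{u-s_i}.
\]
Then $P=\E\Pi$ and $Y(s_i)\Pi(s)=\Pi(s+\one_i)$. Let $\Pi_j$ be $\Pi$ with the factors containing $\eta_j$ removed.

Apply the residue theorem to $\Pi(s)U(u)Y(u)\big(G_s(u)-G_{-s}(u)\big)$. The residues at the points $\pm s_i$ add up to $g$ times the left side of \eqref{eq:diff} with $f=\Pi$. The residue of $\Pi UYG_s$ at $u=\eta_j$ is
\[
V_j\,\Pi_j\cdot2(\eta_j+\gamma)\prod_i\big((s_i-\gamma)^2-(\eta_j+\gamma)^2\big),
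\]
which has mean zero by Lemma~\ref{lem:loop}. By evenness the same is true at $u=-\eta_j$, and with $-s$ in place of $s$.

It remains to find the coefficient of $u^{-1}$ at infinity. We have $Y=(1+1/u)^{2m}(1+O(u^{-3}))$. Put $v=u+\gamma$. From $\log G_s=2\sum_i\operatorname{artanh}\frac{\gamma}{v-s_i}$ we get
\[
G_s-G_{-s}=2g\,e^{gr/v}\Big(\frac{\sum_is_i}{v^2}+\frac{\sum_i(s_i^3+\gamma^2s_i)}{v^4}\Big)+O(v^{-5}).
\]
By \eqref{eq:par}, $UYe^{gr/v}=v^3\exp(\Sigma_1/v+\Sigma_2/v^2+O(v^{-3}))$ with
\[
\Sigma_1=\tfrac32-b,\qquad\Sigma_2=mh-\tfrac12\big(\tfrac14+(c-\gamma)^2+(d-\gamma)^2\big).
\]
The required coefficient is therefore $g\Pi\sum_i\big(2s_i^3+(2\gamma^2+\Sigma_1^2+2\Sigma_2)s_i\big)$. Using $c+d-1+2m=-b-g(r-1)$, one finds $2\gamma^2+\Sigma_1^2+2\Sigma_2=\kappa$. Taking expectations gives \eqref{eq:diff}.

The second claim is a version of Mimachi's argument~\cite{Mi}. Apply the residue theorem to
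\[
\Pi(s)\,\frac{U(u)}{2u+g}\,\big(Y(u)-1\big)\big(G_s(u)G_{-s}(u)-1\big),
\]
which is regular at $u=-\gamma$. The residues at the points $\pm s_i$ add up to $2g\,\mathcal V\Pi$. The residue at $\eta_j$ is
\[
V_j\,\Pi_j\Big(\prod_i\big(s_i^2-(\eta_j+g)^2\big)-\prod_i(s_i^2-\eta_j^2)\Big).
\]
The bracket is odd in $\eta_j+\gamma$, so the mean is zero, and likewise at $-\eta_j$. The coefficient of $u^{-1}$ at infinity is
\[
2gmr\big(m+a+c+d-\tfrac12+g(r-1)\big)\Pi=2gE_{m^r}\Pi .
\]
Hence $\mathcal VP=E_{m^r}P$. Finally, $P$ is a symmetric polynomial in the $s_i^2$, of degree $m$ in each, with leading term $(s_1\cdots s_r)^{2m}$.
\end{proof}

\subsection{Jacobi ensemble}
Equation \eqref{eq:diff} alone does not determine a polynomial solution. The values on one hyperplane supply what is missing.

\begin{lem}\label{lem:uniq}
Let $f$ be a polynomial solution of \eqref{eq:diff} of degree at most $2m$ in $s_r$. If $f(s',-c)=0$ identically, then $f=0$.
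\end{lem}
\begin{proof}
Suppose that $f$ vanishes on the hyperplanes $s_r=-c-j$ for $0\le j\le k$, where $k<2m$. Put $s_r=-c-k$ in \eqref{eq:diff}. Every term vanishes except the one containing $f(s-\one_r)$; for $k=0$ we use $U(-c)=0$. That term has coefficient $-\Lambda_r(-s)U(c+k)$. This is a nonzero rational function of $s'$, because $a,c>0$ and $c+d+k\le-b-g(r-1)<0$. So $f$ vanishes on the next hyperplane. By induction it vanishes on $2m+1$ of them.
\end{proof}

\begin{proof}[Proof of \eqref{eq:J}]
We show by induction on $r$ that $\TT F$ is a constant multiple of $P$. The case $r=0$ is trivial. Replacing $(r,A)$ by $(r-1,A+2)$ changes $c$ to $c+g$ and leaves $\ell$ and $d$ unchanged. Let $F'$ and $P'$ be the polynomials for these new parameters.

The factor $\prod_jy_j^2$ can be absorbed into the weight \eqref{eq:ens}, so $F(\,\cdot\,,0)$ is a multiple of $F'$. By \eqref{eq:restr} and the induction hypothesis, $\TT F(s',-c)$ is a multiple of $P'(s')$. On the dual side,
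\[
(c^2+z^2)\big|\Gamma\big(\tfrac{c+\ii z}g\big)\big|^2=g^2\big|\Gamma\big(\tfrac{c+g+\ii z}g\big)\big|^2,
\]
so $P(s',-c)$ is a positive multiple of $P'(s')$. Hence $\TT F-CP$ vanishes at $s_r=-c$ for some constant $C$. By Propositions~\ref{prop:TF} and~\ref{prop:P} and Lemma~\ref{lem:uniq}, it is zero. Comparing leading coefficients gives $C=F(1,\dots,1)$. This proves \eqref{eq:J} for partitions.

Now write $\varphi_\lambda=\E\prod_k\pi_k^{\lambda_k-\lambda_{k+1}}$, with $\lambda_{r+1}=0$ and $0<\pi_k<1$. On the set
\[
\mathcal C=\{\Re\lambda_1\ge\dots\ge\Re\lambda_r\ge0\}
\]
the left side of \eqref{eq:J} is bounded and the right side grows at most polynomially. Carlson's theorem, applied in each of the variables $\lambda_k-\lambda_{k+1}$, gives \eqref{eq:J} on $\mathcal C$.

Finally, the left side is the Laplace transform of a positive measure, and the right side is holomorphic on the convex tube $\{\Re s_i>-c\}$. The abscissa of convergence of such a transform is a singular point (Landau's theorem). Applying this along real segments that start inside $\mathcal C$, we get absolute convergence, and the identity, on the whole tube.
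\end{proof}

\subsection{Laguerre and Gaussian ensembles}
\begin{proof}[Proof of \eqref{eq:L}]
Let $\lambda\in\mathcal C$. In \eqref{eq:J} divide all $x_i$ and $y_j$ by $\gamma B$, and let $B\to\infty$. The rescaled measures \eqref{eq:ens} and $\nu$ converge to their Laguerre versions, with a common exponential bound. By interlacing, $|\varphi_\lambda(x)|\le(\max_ix_i)^{\sum_i\Re\lambda_i}$. So the left side, multiplied by $(\gamma B)^{2mr+\sum_i\lambda_i}$, converges to the left side of \eqref{eq:L}.

On the right, $F(1,\dots,1)\to1$, and Stirling's formula gives the Gamma factors in \eqref{eq:L}. The function
\[
\Gamma\big(\tfrac{g-d}g\big)^2\big|\Gamma\big(\tfrac{g-d+\ii z}g\big)\big|^{-2}=\prod_{k\ge1}\Big(1+\frac{z^2}{(gk-d)^2}\Big)
\]
decreases to $1$ as $d\to-\infty$. So $P$ converges to its Laguerre version, which is therefore $S_{m,r}$. Landau's theorem extends the identity from $\mathcal C$ as before.
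\end{proof}

Divide \eqref{eq:diff} by $d$ and take the same limit. Since $\kappa/d\to2c+1+4m+g(2r-1)$, which equals $2(2n+\alpha)$ for $\beta=2$, this proves \eqref{eq:HT}.

\begin{proof}[Proof of \eqref{eq:G}]
In \eqref{eq:L} put $L=\gamma A\to\infty$ and
\[
x=L+\sqrt L\,\tilde x,\qquad y=L+\sqrt L\,\tilde y,\qquad z=\sqrt L\,\tilde z,\qquad\lambda=\ii\sqrt L\,t,\quad t\in\R^r.
\]
The laws of $\tilde x$ and $\tilde y$ converge to their Gaussian versions, with a common exponential bound. The interlacing scheme of Section~\ref{sub:sph} commutes with affine maps. Hence $L^{-\sum_i\lambda_i}\varphi_\lambda(x)\to\psi_{\ii t}(\tilde x)$, and these functions are bounded by $1$. The Gamma factors in \eqref{eq:L}, multiplied by $L^{-\sum_i\lambda_i}$, tend to $e^{-\sum_it_i^2/2}$.

In the dual ensemble,
\[
\big|\Gamma\big(\tfrac{c+\ii z}g\big)\big|^2\big/\Gamma\big(\tfrac cg\big)^2=\prod_{k\ge0}\Big(1+\frac{L\tilde z^2}{(c+gk)^2}\Big)^{-1}\longrightarrow e^{-\theta\tilde z^2/2}.
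\]
For each $N$ this product is $O((1+\tilde z^2)^{-N})$, uniformly for large $L$. The rest of $w^*$, and also $\Theta$, are $O((1+|z|)^\theta)$ and asymptotic to multiples of $|z|^\theta$. So $L^{-mr}P(\sqrt L\,\cdot)$ converges to the Gaussian $P$. Dividing \eqref{eq:L} by $L^{mr+\sum_i\lambda_i}$ gives \eqref{eq:G} at $s=\ii t$. Both sides are entire.
\end{proof}

\section{Zeros}\label{sec:zeros}

\begin{theorem}\label{thm:zeros}
Let $\beta=2$ or $\beta=4$. In each of the three ensembles:
\begin{itemize}
\item[i)] if $s_2,\dots,s_r$ are real, all zeros of $P$ in $s_1$ are purely imaginary;
\item[ii)] $P(s)\ne0$ if $\Re s_i>0$ for all $i$ and $\sum_i|\arg s_i|<\pi/2$.
\end{itemize}
\end{theorem}

We do not know whether this holds for all $\beta$. For $\beta=2$ the proof rests on the following lemma.

\begin{lem}\label{lem:real}
Let $W$ be a positive continuous function on $(0,\infty)$ with $\int(1+t^m)W(t)\,dt<\infty$, and let $u$ be continuous and strictly increasing on $(0,\infty)$. Let $t_1,\dots,t_m>0$ have density proportional to
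\[
\prod_{j<k}(t_j-t_k)\tanh(u_j-u_k)\prod_jW(t_j),\qquad u_j=u(t_j).
\]
Then $p(t)=\E\prod_j(t-t_j)$ has $m$ distinct zeros in $(0,\infty)$.
\end{lem}
\begin{proof}
Add a point $t_0$, and for $v\in\R$ define
\[
\Phi(v)=\int\prod_{0\le j<k\le m}(t_j-t_k)\tanh(u_j-u_k)\prod_{j=0}^m\tanh(v-u_j)\,W(t_j)\,dt_j .
\]
The partial fraction expansion in $e^{2v}$ reads
\[
\prod_j\tanh(v-u_j)=C+\sum_j\tanh(v-u_j)\prod_{k\ne j}\coth(u_j-u_k),
\]
with $C$ independent of $v$. Inserting it, we find that $\Phi'(v)$ is a positive multiple of
\begin{equation}\label{eq:conv}
\int\operatorname{sech}^2(v-u(t))\,p(t)W(t)\,dt .
\end{equation}
The Fourier transform of $\operatorname{sech}^2$ has no zeros, so the real analytic function $\Phi$ is not constant.

Next, $\int\Phi(u(t))f(t)W(t)\,dt=0$ for every polynomial $f$ of degree at most $m$. Indeed, this is an integral over $m+2$ points, and the product of the hyperbolic tangents is antisymmetric in them. So $f(t)\prod_{j<k}(t_j-t_k)$ may be replaced by its antisymmetrisation. That is zero, because it has degree at most $m$ in each of $m+2$ variables.

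It follows that $\Phi$ changes sign at least $m+1$ times, and $\Phi'$ at least $m$ times. By Schoenberg's theorem, convolution with the P\'olya frequency function $\operatorname{sech}^2$ does not increase the number of sign changes~\cite{Kar}. By \eqref{eq:conv}, $p$ changes sign at least $m$ times on $(0,\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zeros}]
Part i): Consider the Laguerre and Jacobi cases, and put $t_j=z_j^2$. Absorb the positive factors $\prod_{i\ge2}(s_i^2+t_j)$ into the weight. Then $P$ is a nonzero multiple of $p(-s_1^2)$, where $p$ is the expected characteristic polynomial of the modified ensemble.

For $\beta=2$ we have $\Theta(z)=\frac z2\tanh\frac{\pi z}2$, and therefore
\[
\Theta(z_j-z_k)\Theta(z_j+z_k)=\tfrac14(t_j-t_k)\tanh(u_j-u_k),\qquad u(t)=\tfrac12\log\cosh(\pi\sqrt t).
\]
So Lemma~\ref{lem:real} applies. Its moment condition is clear in the Laguerre case. In the Jacobi case $t^mW(t)\,dt=O(z^{-B-2})\,dz$ at infinity. For $\beta=4$ the interaction is $(t_j-t_k)^2$. Then $p$ is an orthogonal polynomial on $(0,\infty)$ by Heine's formula, and again its zeros are positive. The Gaussian $P$ is a limit of rescaled Laguerre ones, so that case follows from Hurwitz's theorem.

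Part ii): We use the argument behind the flat tube theorem of several complex variables; see~\cite{JP}. For $v\in\R^r$ put
\[
\mathcal G(v)=e^{-\sum_iv_i^2}\big/P(e^{v_1},\dots,e^{v_r}).
\]
Fix $\epsilon>0$. Let $|\Im v_1|\le\pi/2-\epsilon$, and keep the other $v_i$ real. By part i), $P$ is a positive multiple of $\prod_{j=1}^m(s_1^2+t_j)$ with all $t_j\ge0$. Since $|s_1^2+t_j|\ge(|s_1|^2+t_j)\sin\epsilon$,
\[
|P(s)|\ge(\sin\epsilon)^mP(|s_1|,s_2,\dots,s_r)\ge(\sin\epsilon)^mP(0)>0 .
\]
We may therefore move the $v_1$ contour in the Fourier integral $\widehat{\mathcal G}(k)$, $k\in\R^r$. This gives $\widehat{\mathcal G}(k)=O(e^{-(\pi/2-\epsilon)|k_1|})$, uniformly in $k$. The same holds for each variable, so
\[
\widehat{\mathcal G}(k)=O\big(e^{-(\pi/2-\epsilon)\max_i|k_i|}\big).
\]
By Fourier inversion, $\mathcal G$ extends holomorphically to the tube $\sum_i|\Im v_i|<\pi/2$. The identity $\mathcal G(v)P(e^{v_1},\dots,e^{v_r})=e^{-\sum_iv_i^2}$ persists there. Hence $P$ has no zero in the image of the tube.
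\end{proof}

\appendix
\section{Proof of the difference equation}\label{app}

We prove Proposition~\ref{prop:TF}. The coefficients of $F$, and hence those of $\TT F$, are real analytic on the connected set $\beta>0$, $A,B>-1$. So we may assume that $g>3$ and that $A,B$ are large. Then no boundary terms arise in the integrations by parts below.

We work in the chamber $1>x_1>\dots>x_r>0$, where $\Delta=\prod_{i<j}x_{ij}$ and $x_{ij}=x_i-x_j$. Put $\vartheta_i=x_i\partial_i$ and $v_{ij}=x_ix_j/x_{ij}^2$. For a function $\chi$ of one variable, $\chi_i=\chi(x_i)$ and $\dot\chi=x\chi'$. Finally, $\sigma(x)=x(x-1)$ and $q(x)=x-2+x^{-1}$.

\subsection{Sutherland operators}
For $\chi$ in the span of $x,1,x^{-1}$ and $0\le k\le3$, define $X_k[\chi]$, linear in $\chi$, as the sum of a one-body and a two-body part. The one-body part of $X_k[x^\varepsilon]$ is $\sum_ix_i^\varepsilon(\vartheta_i+\varepsilon/2)^k$. The two-body part is zero for $k\le1$. For $k=2$ and $k=3$ it is, respectively,
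\[
-gh\sum_{i<j}v_{ij}(\chi_i+\chi_j),\qquad
-gh\sum_{i<j}v_{ij}\Big((2\chi_i+\chi_j)\vartheta_i+(2\chi_j+\chi_i)\vartheta_j+\frac{\dot\chi_i+\dot\chi_j}2\Big).
\]
From $\vartheta_iv_{ij}=-\vartheta_jv_{ij}=-v_{ij}(x_i+x_j)/x_{ij}$ one sees that the last operator equals the sum of anticommutators $-\frac{gh}2\sum_{i\ne j}\{(2\chi_i+\chi_j)v_{ij},\vartheta_i\}$. Hence the formal adjoint of $X_k[\chi]$ for $\prod_idx_i/x_i$ is $(-1)^kX_k[\chi]$. The same formula gives
\begin{equation}\label{eq:comm}
\big[X_2[1],X_k[x^{\pm1}]\big]=\pm2X_{k+1}[x^{\pm1}],\qquad k=0,1,2.
\end{equation}

Let $\lambda$ be a partition with $\lambda_r\ge1$, and put $\Psi_\lambda=\varphi_\lambda\Delta^g\prod_ix_i^{1/2}$. The operators $X_1[1]$, $X_2[1]$, $X_3[1]$ are the momentum, the Hamiltonian and the cubic integral of the Sutherland model, and the $\Psi_\lambda$ are joint eigenfunctions~\cite{OP,Fo}. The eigenvalues can be read from the leading term $\prod_ix_i^{s_i}$. Combining this with \eqref{eq:comm} and the cases $k=1,r-1,r$ of \eqref{eq:pieri}, we get
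\begin{equation}\label{eq:action}
X_k[1]\Psi_\lambda=\sum_is_i^k\,\Psi_\lambda,\qquad
X_k[x^{\pm1}]\Psi_\lambda=\sum_i\Lambda_i(\pm s)(s_i\pm\tfrac12)^k\,\Psi_{\lambda\pm\one_i}.
\end{equation}

Put $\Xi=F\Delta^g\prod_ix_i^c(1-x_i)^{b-1}$ and $Z(s)=\int\Psi_\lambda\Xi\prod_idx_i/x_i$. By Lemma~\ref{lem:T}, $Z(s)$ is a constant times $\TT F(s)\prod_i\Gamma(s_i+c)/\Gamma(s_i+1-d)$. So \eqref{eq:diff} for $\TT F$ is equivalent to
\begin{equation}\label{eq:Z}
\sum_\pm\sum_i\Lambda_i(\pm s)\big(s_i\pm\tfrac12\pm\gamma\big)\big((s_i\pm\tfrac12)^2-\tau_\pm\big)Z(s\pm\one_i)=Z(s)\sum_i(2s_i^3+\kappa s_i),
\end{equation}
where $\tau_+=(d-\frac12)^2$ and $\tau_-=(c-\frac12)^2$. It is enough to check this at partitions with distinct positive parts, as they are Zariski dense.

Let $\tau(x)=\tau_+x+\kappa+\tau_-x^{-1}$. By \eqref{eq:action}, equation \eqref{eq:Z} says that $\Xi$ is orthogonal to $(X_3[q]+\gamma X_2[\dot q]-X_1[\tau]-\gamma X_0[\dot\tau])\Psi_\lambda$. Taking adjoints, it suffices to prove
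\begin{equation}\label{eq:goal}
\Big(X_3[q]-\gamma X_2[\dot q]+\sum_i\mathsf R_i[\tau]\Big)\Xi=0,\qquad\text{where}\quad\mathsf R[\chi]=-\chi\vartheta+\tfrac h2\dot\chi .
\end{equation}

\subsection{The null vector equation}
Consider the points $x_i$, $y_j$, $o_0$, $o_1$, with charges $2$, $\beta$, $A$, $B$ respectively. Denote them collectively by $p_k$ and their charges by $Q_k$. Put
\[
\mathcal I=\prod_{k<l}|p_k-p_l|^{\gamma Q_kQ_l/2},\qquad\delta(Q)=\frac{\gamma Q^2}4+\frac{(\gamma-1)Q}2,
\]
so that $\delta(2)=h$ and $\delta(\beta)=1$. Fix $x=x_i$, with $\partial=\partial_x$. Summing over all the other points, let $J(u)=\sum_kQ_k/(u-p_k)$ and
\[
\mathsf S(u)=\sum_k\Big(\frac{\delta(Q_k)}{(u-p_k)^2}+\frac{\partial_{p_k}}{u-p_k}\Big).
\]
Partial fractions give
\[
\mathsf S(u)\mathcal I=\Big(\frac\gamma4J(u)^2-\frac{\gamma-1}2J'(u)+\gamma\frac{J(u)-J(x)}{u-x}\Big)\mathcal I .
\]
Let $\mathsf S$ and $\mathsf S'$ be the value and the $u$-derivative of $\mathsf S(u)$ at $u=x$. Since $\partial\mathcal I=\gamma J\mathcal I$, we obtain
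\begin{align*}
\partial^3\mathcal I&=(\gamma^3J^3+3\gamma^2JJ'+\gamma J'')\mathcal I,\\
\mathsf S\partial\mathcal I&=\gamma\big(\tfrac\gamma4J^3+\tfrac{\gamma+1}2JJ'+\tfrac12J''\big)\mathcal I,\\
\mathsf S'\mathcal I&=\tfrac12(\gamma JJ'+J'')\mathcal I .
\end{align*}
Hence $(\partial^3-2g\mathsf S\partial+gh\mathsf S')\mathcal I=0$. This is the level three equation of~\cite{BPZ,DF}.

Because $\delta(\beta)=1$, a point $y_j$ contributes the total derivatives $\partial_{y_j}\circ(x-y_j)^{-1}$ to $\mathsf S$ and $-\partial_{y_j}\circ(x-y_j)^{-2}$ to $\mathsf S'$. The poles are cancelled by the factor $(x-y_j)^2$ in $\mathcal I$. So $H=\int_{[o_0,o_1]^m}\mathcal I\,dy$ satisfies the same equation with the $y_j$ omitted from $\mathsf S$.

The function $H$ is translation invariant, and homogeneous of degree
\[
D=\delta(Q)-\delta(A)-\delta(B)-rh,\qquad Q=A+B+2r+\beta m .
\]
Therefore, at $(o_0,o_1)=(0,1)$,
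\[
\Big(\frac{\partial_{o_0}}u+\frac{\partial_{o_1}}{u-1}\Big)H=\frac1{\sigma(u)}\Big(D-\sum_j(u+x_j-1)\partial_j\Big)H,
\]
and the same holds for $\partial H$ with $D-1$ in place of $D$. Put
\[
T(x)=\frac{\delta(A)}{x^2}+\frac{\delta(B)}{(x-1)^2}+\frac D{\sigma(x)}.
\]
Then, with $\sigma=\sigma_i$ and $T=T_i$,
\begin{align*}
\mathsf S\partial H&=\Big(T-\frac1\sigma-\frac{\sigma'}\sigma\partial+\sum_{j\ne i}\Big(\frac h{x_{ij}^2}+\frac{\sigma_j\partial_j}{\sigma x_{ij}}\Big)\Big)\partial H,\\
\mathsf S'H&=\Big(T'+\frac{\sigma'^2-\sigma}{\sigma^2}\partial-\sum_{j\ne i}\Big(\frac{2h}{x_{ij}^3}+\frac{\sigma_j(\sigma'x_{ij}+\sigma)}{\sigma^2x_{ij}^2}\partial_j\Big)\Big)H .
\end{align*}
Multiply the $i$th equation by $\sigma_i^2$ and sum over $i$. The mixed derivatives $\sigma_i\sigma_j\partial_i\partial_j/x_{ij}$ cancel by antisymmetry. Using $\sigma'^2=4\sigma+1$ and $\sigma_i=\sigma_j+\sigma_j'x_{ij}+x_{ij}^2$, we are left with
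\begin{equation}\label{eq:sum}
\Big(\sum_i(\mathsf D^0_i+\mathsf D^1_i)+\sum_{i<j}\mathsf D_{ij}\Big)H=0,
\end{equation}
where, with $N_{ij}=\sigma_i+2\sigma_j+x_{ij}^2$,
\begin{align*}
\mathsf D^0&=\sigma^2\partial^3+2g\sigma\sigma'\partial^2+g\big((3g-1)\sigma+h\big)\partial,\\
\mathsf D^1&=-2g\sigma^2T\partial+gh\sigma^2T',\\
\mathsf D_{ij}&=-gh\,\frac{\sigma_iN_{ij}\partial_i+\sigma_jN_{ji}\partial_j}{x_{ij}^2}-2gh^2\,\frac{\sigma_i^2-\sigma_j^2}{x_{ij}^3}.
\end{align*}

\subsection{Comparison of the two operators}
At $(o_0,o_1)=(0,1)$, $H$ is a multiple of $F\Delta^g\prod_ix_i^{\gamma A}(1-x_i)^{\gamma B}$. So $\Xi$ is a multiple of $H\prod_i\varrho_i$, where $\varrho=x^{h/2}(1-x)^h$. Conjugation by $\varrho$ replaces $\partial$ by $\partial-h(3x-1)/(2\sigma)$. We apply it to the three kinds of term in \eqref{eq:sum}.

\smallskip
(a) Since $x(\sigma^2/x)'=\sigma(3x-1)$, we have $\varrho\,\mathsf D^1\varrho^{-1}=\mathsf R[2g\sigma^2T/x]$.

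\smallskip
(b) A direct computation gives
\[
|\sigma|^h\,\mathsf D^0\,|\sigma|^{-h}=\sigma^2\partial^3+(2-h)\sigma\sigma'\partial^2+(2-5h-h^2)\sigma\partial+gh^2\sigma'.
\]
Applying this to $x^{k+h/2}$ shows that $\varrho\,\mathsf D^0\varrho^{-1}$ maps $x^k$ to
\[
(k-\tfrac h2)\big((k+\tfrac12)^2-\tau^0_+\big)x^{k+1}-(2k^3+\tau^0_0k)x^k+(k+\tfrac h2)\big((k-\tfrac12)^2-\tau^0_-\big)x^{k-1},
\]
where $\tau^0_-=(\gamma-1)^2$, $\tau_+^0=(\gamma-1)^2+2gh$ and $\tau_0^0=-\frac52h^2-2h$. This is the one-body part of $X_3[q]-\gamma X_2[\dot q]$, plus $\mathsf R[\tau^0]$ with $\tau^0=\tau_+^0x+\tau_0^0+\tau^0_-x^{-1}$.

\smallskip
(c) The polynomial identities
\begin{gather*}
(x_i-1)N_{ij}=(2q_i+q_j)x_ix_j+(2x_i-3)x_{ij}^2,\\
(3x_i-1)N_{ij}+(3x_j-1)N_{ji}-4\frac{\sigma_i^2-\sigma_j^2}{x_{ij}}=(\dot q_i+\dot q_j)x_ix_j+2(x_i+x_j)x_{ij}^2
\end{gather*}
show that $\mathsf D_{ij}$ is conjugated to
\[
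-gh\,v_{ij}\Big((2q_i+q_j)\vartheta_i+(2q_j+q_i)\vartheta_j-\frac h2(\dot q_i+\dot q_j)\Big)+(\mathsf R_i+\mathsf R_j)[gh(2x-3)].
\]
The first term is the $(i,j)$ two-body part of $X_3[q]-\gamma X_2[\dot q]$.

\smallskip
Thus \eqref{eq:sum} becomes \eqref{eq:goal} with $\tau$ replaced by
\[
\tilde\tau=\tau^0+2g\Big(\delta(A)\frac{(x-1)^2}x+\delta(B)x+D(x-1)\Big)+gh(r-1)(2x-3).
\]
It remains to see that $\tilde\tau=\tau$. For any charge $Q'$ we have $(\gamma-1)^2+2g\delta(Q')=(\gamma(Q'+1)-1)^2$. So the coefficients of $x^{-1}$ and $x$ in $\tilde\tau$ are
\[
(\gamma(A+1)-1)^2=(c-\tfrac12)^2,\qquad(\gamma(Q+1)-1)^2=(d-\tfrac12)^2 .
\]
Finally,
\[
\tilde\tau(1)=\tfrac12-h+2g\delta(B)-gh(r-1)=(b-1)(b-1-g)+\tfrac12-gh(r-1),
\]
which equals $\tau(1)$ by \eqref{eq:kappa}. This proves \eqref{eq:goal}, and with it Proposition~\ref{prop:TF}. \qed

\end{document}
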